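\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{frontmatter}

\title{Mass density vs.\ energy density\\ in the presence of nonlinear structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At first order, the power spectra of the energy density and of the mass density of cold matter are related through the cosmic screening length. We derive an exact form of this relation in general relativity and evaluate it in the $\Lambda$CDM model through relative order $v^2/c^2$. The resulting formula holds from superhorizon to nonlinear scales, involves no expansion in the density contrast, and allows for shell crossing. At large scales its coefficients are fixed by the nonlinear Newtonian power spectrum and its separate-universe response. We also compute them at one loop with the exact $\Lambda$CDM time dependence. The new terms are small, but they are comparable to the entire first-order difference between the spectra already at $k\sim0.1\,h/{\rm Mpc}$.
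\end{abstract}

\end{frontmatter}

\section{Introduction}

Galaxy surveys now reach scales comparable to the Hubble length, while most of the modes they record are affected by nonlinear clustering. Relativistic N-body codes such as \textit{gevolution} \cite{gev} cover both regimes. They work with the energy density, whereas counting particles in coordinate cells gives the mass density. Comparing the two requires a relation between their spectra.

In the cosmic screening approach \cite{Eingorn}, the gravitational potential obeys a Helmholtz equation. Its screening length takes an effective value once peculiar velocities are described by the linear growing mode \cite{HP,CE}. On this basis Eingorn, Yilmaz, Y\"ukselci and Zhuk \cite{EYYZ} obtained a formula connecting the two spectra and tested it in simulations. Besides the velocity ansatz, their derivation neglects the kinetic energy and the product of the potential with the density contrast. On nonlinear scales these terms are as large as the one retained.

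Existing analytical results beyond first order cover parts of the problem. The second-order $\Lambda$CDM solution is known at all scales \cite{VR}, but a one-loop spectrum also requires the third order. Castiblanco et al.\ \cite{CGNS} computed one-loop relativistic spectra for a single-stream fluid in the Einstein--de Sitter model, with an expansion designed for subhorizon modes. Dictionaries between Newtonian and relativistic cosmology are given in \cite{CZ,GW}, and Newtonian loops have recently been combined with linear relativistic corrections \cite{Fidler}. The effective sources by which nonlinear structure acts on long modes were derived in \cite{BNSZ,GGC}. To our knowledge, none of these works gives the relation between the two spectra at the next order on all scales.

We derive that relation here, nonperturbatively in the density contrast. We borrow the effective stress tensor from \cite{BNSZ}, the integral solution for the potential in terms of stresses from \cite{HE}, and the separate-universe argument from \cite{DPS} and the work cited there. The combination of the Layzer--Irvine equation with separate universes is due to \cite{NJML}, where it serves to estimate the Newtonian effective sound speed.

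Section 2 contains the exact identity and its evaluation, which leads to the main formula \eqref{main}. In Section 3 we compute the coefficients at one loop and check them against independent results. Section 4 summarizes the findings and their limitations.

\section{Relation between the power spectra beyond first order}

We set $c=1$ and $\kappa=8\pi G$. The metric of the spatially flat model in the Poisson gauge is
\begin{equation}
ds^2=a^2\left[e^{2\Psi}d\eta^2-e^{-2\Phi}(e^h)_{ij}(dx^i+B^id\eta)(dx^j+B^jd\eta)\right],
\end{equation}
where $\partial_iB^i=0$ and $h_{ij}$ is transverse and traceless. The mean values of $\Phi$ and $\Psi$ are absorbed into $a$ and $\eta$. We write $\chi=\Phi-\Psi$ and $\cH=a'/a$, with a prime for $\partial/\partial\eta$. Matter is collisionless, and in the continuum limit of many particles
\begin{equation}\label{dens}
\rho=\sum_A m_A\delta_{\rm D}({\bf r}-{\bf r}_A),\qquad
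\varepsilon\equiv T^0_0=\frac{e^{3\Phi}}{a^3}\sum_A m_A\Gamma_A\delta_{\rm D}({\bf r}-{\bf r}_A).
\end{equation}
Here $\Gamma_A=1+v_A^2/2+O(v^4,Bv)$, and ${\bf v}_A$ is the velocity relative to observers normal to the time slices.

The contrasts $\delta=\rho/\bar\rho-1$ and $\delta_\varepsilon=\varepsilon/\bar\varepsilon-1$ have dimensionless spectra $P_\rho$ and $P_\varepsilon$. The real part of a cross-spectrum is denoted by $P_{Y,Z}$. With $\gamma=\kappa\bar\rho/(2a)$, the formula of \cite{EYYZ} is
\begin{equation}\label{old}
P_\varepsilon=P_\rho+\left[9-\frac6\gamma\left(k^2+\frac{a^2}{\lambda_{\rm eff}^2}\right)\right]P_\Phi,\qquad
\lambda_{\rm eff}^2=\frac{a\cH}{3}\int_0^a\frac{d\tilde a}{\cH^3}.
\end{equation}
It follows from $\delta_\varepsilon=\delta+3\Phi$ and $(k^2+a^2/\lambda_{\rm eff}^2)\Phi=-\gamma\delta$.

\paragraph{An exact identity}
As in \cite{BNSZ}, we move the part of the Einstein tensor that is nonlinear in $\Phi,\Psi,B,h$ to the matter side:
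\begin{equation}\label{tau}
\cE=T^0_0-\kappa^{-1}(G^0_0)_{\rm nl},\qquad S_{ij}=-T^i_j+\kappa^{-1}(G^i_j)_{\rm nl}.
\end{equation}
Let $\bar S$ be the mean of $S_{ii}/3$ and $Q=\bar\cE+\bar S$. The linear terms average to zero, so
\begin{equation}\label{bg}
3\cH^2=a^2(\kappa\bar\cE+\Lambda),\qquad g\equiv\cH^2-\cH'=\tfrac12\kappa a^2Q .
\end{equation}
These equations imply $\bar\cE'=-3\cH Q$ and $g'/g=-\cH+\bar S'/Q$.

For ${\bf k}\ne0$, put $S_\parallel=\hat k_i\hat k_jS_{ij}$. The scalar projections of Einstein's equations have their familiar linear form \cite{Mukhanov}, but are now exact:
\begin{align}
-k^2\Phi-3\cH(\Phi'+\cH\Psi)&=g\,\delta\cE/Q,\label{E00}\\
\Phi''+\cH(2\Phi'+\Psi')+(2\cH'+\cH^2)\Psi&=g\,S_\parallel/Q,\label{Ell}\\
-k^2\chi&=g\,(3S_\parallel-S_{ii})/Q.\label{Echi}
\end{align}
We introduce
\begin{equation}\label{defs}
\begin{gathered}
u=\frac{\Phi'+\cH\Psi}{g},\qquad \zeta=\Phi+\cH u,\qquad \sigma=\frac{S_\parallel-\bar S'u}{Q},\\
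s=\frac{\delta\cE}{Q}-\delta-3\Phi,\qquad N=\delta_\varepsilon-\delta-3\Phi .
\end{gathered}
\end{equation}
The left side of \eqref{Ell} equals $(gu)'+2\cH gu-g\Psi$. Hence $u'+\cH u=\Psi+\sigma$, and therefore
\begin{equation}\label{zeta}
\zeta'=\cH\sigma,\qquad (a^2u)'=a^2(\zeta+\sigma-\chi).
\end{equation}

Let $I=\int_0^\eta a^2d\tilde\eta$ and $\beta=\cH I/a^2$. By \eqref{zeta}, $(a^2u-I\zeta)'=a^2[(1-\beta)\sigma-\chi]$. In the absence of the decaying mode this integrates to (cf.\ \cite{HE})
\begin{equation}\label{M}
\cH u=\beta\zeta+M,\qquad M=\frac{\cH}{a^2}\int_0^\eta a^2\left[(1-\beta)\sigma-\chi\right]d\tilde\eta .
\end{equation}
Thus $\zeta=(\Phi+M)/(1-\beta)$, while \eqref{E00} reads $k^2\Phi+3g\zeta=-g(\delta+s)$. Eliminating $\zeta$ gives an exact Helmholtz equation,
\begin{equation}\label{helm}
(1+x)\Phi=-\frac{1-\beta}{3}(\delta+s)-M,\qquad x\equiv\frac{(1-\beta)k^2}{3g}.
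\end{equation}
Substituting it into the definition of $N$, we find
\begin{equation}\label{field}
\delta_\varepsilon=\cT_0\,\delta+R,\qquad \cT_0=\frac{x+\beta}{1+x},\qquad R=N-\frac{(1-\beta)s+3M}{1+x},
\end{equation}
and consequently
\begin{equation}\label{exact}
P_\varepsilon=\cT_0^2P_\rho+2\cT_0P_{\delta,R}+P_R .
\end{equation}
No expansion has been made. The identity also holds when $T^\mu_\nu$ in \eqref{tau} includes radiation or other species.

To recover \eqref{old}, note that $(a^2/\cH)'=a^2+a^2g/\cH^2$. It follows that
\begin{equation}
1-\beta=\frac{\cH}{a^2}\int_0^\eta\frac{a^2g}{\cH^2}\,d\tilde\eta .
\end{equation}
On the uncorrected $\Lambda$CDM background $g=\gamma\propto1/a$, so $x=k^2\lambda_{\rm eff}^2/a^2$. Moreover $x\propto a(1-\beta)\propto D$, where $D$ is the linear growth factor. After $P_\Phi$ is eliminated, \eqref{old} becomes $P_\varepsilon=\cT_0^2P_\rho$. It remains to compute the terms containing $R$.

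\paragraph{Assumptions}
From now on we consider only cold matter and $\Lambda$, and use three standard assumptions.
\begin{enumerate}
\item[(i)] Let $k_*$ be the wavenumber of the structures that dominate the velocity dispersion. We expand in $v_*=\cH/k_*$ with the Newtonian solution held fixed, which is the expansion in $1/c$. On the scale $k_*$ we have $v=O(v_*)$, $\Phi,\Psi=O(v_*^2)$, $B=O(v_*^3)$ and $\chi,h=O(v_*^4)$ \cite{gev,CGNS}. The contrast $\delta$ is not expanded, and streams may cross.
\item[(ii)] The initial perturbations are homogeneous, isotropic, adiabatic and nearly Gaussian. They are of single-clock type: a constant curvature perturbation does not affect local statistics at a fixed proper scale. For $k\ll k_*$ the spectrum $P_\Phi\sim v_*^4$ is nearly flat. Its tilt and logarithmic factors are ignored in order estimates.
\item[(iii)] Averages over small-scale structure depend on a long mode through a gradient expansion. Fluctuations about these averages are white for $k\ll k_*$ \cite{BNSZ,CHS}.
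\end{enumerate}
The ratio $k/k_*$ is bounded above and $k/\cH$ is bounded below, by arbitrary fixed constants.

\paragraph{Newtonian input}
Let $\triangle\phi=\gamma\delta$, and let $\langle\cdot\rangle_m$ be the mass-weighted average. We define
\begin{equation}
\begin{gathered}
K=\tfrac12\langle v^2\rangle_m,\qquad W=\tfrac12\langle\phi\rangle_m,\\
E=K+W,\qquad w=\tfrac13(2K+W),\qquad X=K+6W .
\end{gathered}
\end{equation}
The Layzer--Irvine equation \cite{Layzer} is $E'=-3\cH w$. We denote by $\Pi_{ij}$ the traceless part of the stress $\rho v_iv_j+\bar\rho\,\partial_i\phi\,\partial_j\phi/\gamma$, averaged locally and taken per unit mass. Its global mean vanishes.

A long Newtonian growing mode with contrast $\delta_c$ changes the local value of each scalar $Y=K,W,E,w,X$ by $Y_1\delta_c$. It also induces $\hat k_i\hat k_j\Pi_{ij}=\pi_1\delta_c$. These relations define the responses $Y_1$ and $\pi_1$. They do not assume locality in time, because the amplitude of the mode fixes its whole history. We put
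\begin{equation}
c_s^2=w+w_1+\pi_1 .
\end{equation}

Expanding \eqref{dens} gives $\bar\varepsilon=\bar\rho(1+X)/a^3$. The Newtonian value of $N$, with a sum over streams implied, defines one more function:
\begin{equation}\label{b}
N^{\rm N}=(1+\delta)\left(3\phi+\tfrac12v^2-X\right)-3\phi,\qquad
b(k)=\frac{P_{\delta,N^{\rm N}}}{P_\rho}\bigg|_{\rm Newtonian}.
\end{equation}
The local mean of $N^{\rm N}$ in a long mode is $X_1\delta_c$, so $b\to X_1$ as $k\to0$.

\paragraph{Long modes, $k\ll k_*$}
We fix the initial amplitude of one long mode and average over all other modes, working to linear order in that amplitude. Write $\Phi=\Phi_L+\phi$, where $\phi$ has zero conditional mean.

The only nonlinear terms in the Einstein tensor that contribute at order $v_*^2$ carry two spatial derivatives of $\phi$. They come from (see, e.g., \cite{BMR})
\begin{equation}\label{G}
\begin{aligned}
a^2G^0_0&\supset e^{2\Phi}\left(2\triangle\Phi-|\nabla\Phi|^2\right),\\
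a^2G^i_j&\supset e^{2\Phi}\left(2\partial_i\Phi\,\partial_j\Phi-\delta_{ij}|\nabla\Phi|^2\right).
\end{aligned}
\end{equation}
This remains true in the presence of the bulk velocity $v_L$ of the long mode. That velocity induces short-scale fields $B\sim v_L\phi$, $\phi'\sim k_*v_L\phi$ and $\chi,h\sim v_Lv_*\phi$. By time reversal, every term of $G^0_0$ and $G^i_j$ contains an even total number of factors $B$ and time derivatives. The induced terms are therefore at most $O(\cH^2v_*^3v_L)$.

Let $n=a^{-3}e^{3\Phi_L}\langle\rho\rangle$ be the local proper mass density. The short-scale Poisson equation is $e^{2\Phi_L}\triangle\phi=\frac12\kappa a^2n(\rho/\langle\rho\rangle-1)$. Multiplying it by $\phi$ and integrating by parts gives
\begin{equation}
e^{2\Phi_L}\langle|\nabla\phi|^2\rangle=-\kappa a^2nW .
\end{equation}
The nonlinear part of the first line of \eqref{G} averages to $-5e^{2\Phi_L}\langle|\nabla\phi|^2\rangle$. From \eqref{dens} and \eqref{tau} we then obtain the effective fluid of \cite{BNSZ},
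\begin{equation}\label{fluid}
\langle\varepsilon\rangle=n(1+X),\qquad\langle\cE\rangle=n(1+E),\qquad
\langle S_{ij}\rangle=n(w\delta_{ij}+\Pi_{ij}),
\end{equation}
where $X,E,w,\Pi_{ij}$ take their local values. In particular, the background \eqref{bg} is
\begin{equation}\label{bg2}
3\cH^2=2\gamma(1+E)+\Lambda a^2,\qquad g=\gamma(1+E+w).
\end{equation}

The local values are already $O(v_*^2)$, so we need the long mode only at leading order. We now drop the label $L$. Setting $s=\sigma=\chi=0$ in \eqref{zeta}--\eqref{helm}, we find that $\zeta$ is constant and
\begin{equation}\label{lin}
\begin{gathered}
\Phi=(1-\beta)\zeta,\qquad \cH u=\beta\zeta,\qquad \delta=-3(1+x)\zeta,\\
\delta_c\equiv\delta+3\zeta=-3x\zeta=-k^2\Phi/g .
\end{gathered}
\end{equation}
The bulk velocity is $-\nabla u$. We pass to the time $\tilde\eta=\eta+u$ and to coordinates that follow this flow. Using $u'+\cH u=\Phi$ and the continuity equation $\delta_c'=\triangle u$, the metric of the long mode becomes
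\begin{equation}
ds^2=a^2(\tilde\eta)\left\{d\tilde\eta^2-\left[(1-2\zeta)\delta_{ij}-2\hat k_i\hat k_j\delta_c\right]d\tilde x^id\tilde x^j\right\}.
\end{equation}

A local rescaling of coordinates removes $\zeta$, and by (ii) it has no physical effect. What remains is a compression along ${\bf k}$ by the factor $1-\delta_c$, with $\delta_c\propto D$. This is the same local background as that of a Newtonian growing mode, whatever the value of $k/\cH$ \cite{DPS}. By isotropy, the uniform bulk velocity changes neither a scalar nor a rank-two tensor at linear order. In the original coordinates, therefore,
\begin{equation}\label{resp}
\delta Y=Y'u+Y_1\delta_c,\qquad \hat k_i\hat k_j\Pi_{ij}=\pi_1\delta_c .
\end{equation}

We insert \eqref{resp} into \eqref{fluid} and use $\delta n/\bar n=\delta+3\Phi=\delta_c-3\cH u$. This gives
\begin{align}
\delta\cE/\bar n&=(1+E)(\delta+3\Phi)+E'u+E_1\delta_c,\\
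S_\parallel/\bar n&=w(\delta+3\Phi)+w'u+(w_1+\pi_1)\delta_c .
\end{align}
We also have $Q=\bar n(1+E+w)$, $\bar S'=\bar n(w'-3\cH w)$ and $E'=-3\cH w$. The terms in $u$ then cancel from $s$ and $\sigma$. Equations \eqref{defs} and \eqref{Echi} yield
\begin{equation}\label{sources}
s=(E_1-w)\delta_c,\qquad\sigma=c_s^2\delta_c,\qquad\chi=3\pi_1\Phi,\qquad N=X'u+X_1\delta_c .
\end{equation}

In the integral \eqref{M} we use \eqref{lin}, together with $x\propto D$ and $1-\beta\propto D/a$. The epoch when $k_*$ was outside the horizon carries only a fraction $O(v_*^5)$ of the weight $a^2d\tilde\eta$ and can be ignored. The result is
\begin{equation}
(1-\beta)s+3M=(1-\beta)\frac{C_0+C_1x}{1+x}\,\delta,
\end{equation}
where
\begin{equation}\label{C}
C_0=\frac{3\cH}{aD}\int_0^\eta aD\,\pi_1\,d\tilde\eta,\qquad
C_1=E_1-w+\frac{3\cH}{aD^2}\int_0^\eta aD^2c_s^2\,d\tilde\eta .
\end{equation}
The conditional mean of $R$ is thus $\cT_1\delta$, where
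\begin{equation}\label{T1}
\cT_1=\frac{x\,b(k)-\beta X'/(3\cH)}{1+x}-(1-\beta)\frac{C_0+C_1x}{(1+x)^2},
\end{equation}
with $b$ replaced, for the moment, by its limit $X_1$.

Next we bound the fluctuations about the conditional mean. By (iii), the noise in $N$, $s$, $\sigma$ and $\chi$, and hence in $R$, has dimensionless power at most of order $v_*^4(k/k_*)^3$. By \eqref{zeta}--\eqref{helm}, the noise power in $\delta$ is larger by at most $(1+x)^2$. The signal is $P_\rho\sim v_*^4(1+x)^2$. The Cauchy--Schwarz inequality then bounds the contribution of the noise to \eqref{exact}, relative to $P_\rho$, by
\begin{equation}\label{noise}
O\!\left(\frac{(k/k_*)^3}{1+x}\right)=O\!\left(v_*^2\,\frac{k}{k_*}\right).
\end{equation}
The same estimate shows that $b-X_1=O(v_*^2k/k_*)$. Products of long modes and higher gradients contribute $O(v_*^4+v_*^2k^2/k_*^2)$. For $k\ll k_*$ we conclude that $P_\varepsilon/P_\rho=(\cT_0+\cT_1)^2+O(v_*^2k/k_*)$.

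\paragraph{Subhorizon modes, $k\gg\cH$}
In this regime the fields take their Newtonian values up to relative corrections $O(1/x)$. The cross-spectra of $s$ and $M$ with $\delta$ are $O(v_*^2)P_\rho$, and they enter $R$ divided by $1+x$. Hence $P_{\delta,R}/P_\rho=b+O(v_*^2/x)$.

The ratio $P_R/P_\rho$ is $O(v_*^4)$ at $k\sim k_*$. At smaller $k$ the noise raises it to $O(v_*^4k_*/k)$, which is still $O(v_*^2/x)$. Since $\cT_1=b+O(v_*^2/x)$, the expression obtained for long modes holds here too, with error $O(v_*^2/x)$.

\paragraph{The formula at all scales}
The two regimes overlap for $\cH\ll k\ll k_*$. Taking the better estimate at each $k$, we arrive at
\begin{equation}\label{main}
\boxed{\;\frac{P_\varepsilon}{P_\rho}=(\cT_0+\cT_1)^2+O\!\left(v_*^2\min\left\{\frac{k}{k_*},\frac{\cH^2}{k^2}\right\}\right)\;}
\end{equation}
Here $\cT_0$ is given by \eqref{field} on the background \eqref{bg2}, and $\cT_1$ by \eqref{T1}. The remainder is $O(v_*^3)$ at the horizon, $O(v_*^4)$ at $k\sim k_*$, and $O(v_*^{8/3})$ uniformly. The error of \eqref{old} is of order $v_*^2$. To the same accuracy as \eqref{main}, the cross-spectrum of the two densities is $(\cT_0+\cT_1)P_\rho$.

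Every coefficient in \eqref{main} is Newtonian. The function $b$ is obtained by weighting the particles of a Newtonian solution with $3\phi+v^2/2$. For $k\ll k_*$, two-point information suffices. The nonlinear Newtonian spectrum $P^{\rm N}_\rho$ gives
\begin{equation}
W=-\frac\gamma2\int_0^\infty\frac{dq}{q^3}P^{\rm N}_\rho(q),
\end{equation}
and its separate-universe response gives $W_1$. We apply the Layzer--Irvine equation to the background and to a patch with expansion rate $\cH-\delta_c'/3$, as in \cite{NJML}:
\begin{equation}\label{LI}
(a^2E)'=a^2\cH W,\qquad (a^2DE_1)'=a^2\left(\cH DW_1+wD'\right).
\end{equation}
This determines $K$ and $K_1$.

Finally, the Newtonian mass and momentum equations imply $\delta''+\cH\delta'-\gamma\delta=-k^2c_s^2\delta$ for the mean long mode \cite{CHS}. Writing $P^{\rm N}_\rho/P_{\rm lin}=1-2\alpha k^2+o(k^2)$, we get
\begin{equation}\label{alpha}
c_s^2=\alpha''+\left(\cH+2D'/D\right)\alpha',\qquad \pi_1=c_s^2-w-w_1 .
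\end{equation}

\section{Validation via perturbation theory}

We now evaluate \eqref{main} at one loop. Let $\tilde P=2\pi^2P_{\rm lin}/k^3$, $\int_{\bf q}=\int d^3q/(2\pi)^3$ and $F=D'/D$. In terms of the mean square linear displacement $\Sigma$,
\begin{equation}
\Sigma=\int_{\bf q}\frac{\tilde P(q)}{q^2},\qquad K=\tfrac12F^2\Sigma,\qquad W=-\tfrac12\gamma\Sigma .
\end{equation}
The second-order density kernel \cite{BCGS} is
\begin{equation}
F_2({\bf q}_1,{\bf q}_2)=\frac{\mu_{12}}2\left(\frac{q_1}{q_2}+\frac{q_2}{q_1}\right)+\mu_{12}^2+\nu_F(1-\mu_{12}^2),
\end{equation}
where $\mu_{12}=\hat{\bf q}_1\cdot\hat{\bf q}_2$. The velocity kernel $G_2$ has the same form with $\nu_G$ in place of $\nu_F$. For any $\Lambda$, the function $Z=D^2\nu_F$ is the growing particular solution of the first of the equations
\begin{equation}\label{Z}
Z''+\cH Z'-\gamma Z=D'^2+\gamma D^2,\qquad \nu_G=\frac{Z'}{DD'}-1 .
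\end{equation}
During matter domination $\nu_F=5/7$ and $\nu_G=3/7$.

Put ${\bf p}={\bf k}-{\bf q}$, $t=k/q$, $\mu=\hat{\bf k}\cdot\hat{\bf q}$ and $d=p^2/q^2=1-2t\mu+t^2$. Then
\begin{equation}\label{F2}
F_2({\bf k},-{\bf q})=-\frac{\mu d}{2t}+\nu_F(1-\mu^2),
\end{equation}
and similarly for $G_2$. Wick contraction of \eqref{b} gives $b=b_{22}+b_{13}$, with
\begin{align}
b_{22}&=-\frac1{\tilde P(k)}\int_{\bf q}F_2({\bf q},{\bf p})\,\frac{3\gamma(q^2+p^2)+F^2\,{\bf q}\cdot{\bf p}}{q^2p^2}\,\tilde P(q)\tilde P(p),\\
b_{13}&=\int_{\bf q}\frac{\tilde P(q)}{q^2}\left[3\gamma-6\gamma\left(1+\frac1d\right)F_2+2F^2\frac{1-t\mu}{d}\,G_2\right].
\end{align}
The kernels in $b_{13}$ have arguments $({\bf k},-{\bf q})$. Its first term is $K-X=-6W$, which comes from $(v^2/2-X)\delta$.

Using \eqref{F2} and $1-t\mu=(d+1-t^2)/2$, we perform the angular average:
\begin{equation}
\begin{aligned}
b_{13}=\int_{\bf q}\frac{\tilde P(q)}{q^2}\Big\{&\gamma\left[1-\nu_F(4+6J)\right]\\
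&+F^2\left[\tfrac13+\nu_G\left(\tfrac23+(1-t^2)J\right)\right]\Big\},
\end{aligned}
\end{equation}
where
\begin{equation}
J(t)=\frac12\int_{-1}^1\frac{1-\mu^2}{d}\,d\mu=\frac{1+t^2}{4t^2}-\frac{(1-t^2)^2}{8t^3}\ln\left|\frac{1+t}{1-t}\right| .
\end{equation}
As $k\to0$, $b_{22}$ vanishes and $J\to2/3$. The potential and kinetic parts of $b_{13}$ then give $6W_1$ and $K_1$, respectively:
\begin{equation}\label{KW1}
W_1=\frac{8\nu_F-1}{3}\,W,\qquad K_1=\frac{8\nu_G+2}{3}\,K .
\end{equation}
The same contraction applied to the traceless stress yields
\begin{equation}\label{pi}
\begin{aligned}
\pi_1&=4\lim_{k\to0}\int_{\bf q}\frac{\tilde P(q)}{q^2}\,\frac{\mu^2-\frac13-\frac23t\mu}{d}\left(F^2G_2+\gamma F_2\right)\\
&=\frac8{45}\left[(5-4\nu_G)K-(5-4\nu_F)W\right].
\end{aligned}
\end{equation}
Together with the quadratures \eqref{C}, this fixes \eqref{main} at one loop for any $\Lambda$.

In the Einstein--de Sitter model, all coefficients are rational multiples of the velocity variance $y=\cH^2\Sigma\propto a$:
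\begin{equation}\label{EdS}
\begin{gathered}
K=\tfrac12y,\quad W=-\tfrac34y,\quad w=\tfrac1{12}y,\quad X=-4y,\\
K_1=\tfrac{19}{21}y,\quad W_1=-\tfrac{33}{28}y,\quad w_1=\tfrac{53}{252}y,\quad X_1=-\tfrac{37}6y,\\
\pi_1=\tfrac{26}{45}y,\quad c_s^2=\tfrac{61}{70}y,\quad C_0=\tfrac{52}{105}y,\quad C_1=\tfrac{47}{210}y .
\end{gathered}
\end{equation}
For $k\ll k_*$, Eq.~\eqref{T1} becomes
\begin{equation}
\cT_1=\frac{248-6056x-6475x^2}{1050\,(1+x)^2}\,y,\qquad x\simeq\frac{2k^2}{15\cH^2}.
\end{equation}
The background \eqref{bg2} gives $\beta=2/5-y/70$. The superhorizon ratio of the spectra is therefore $(2/5+233y/1050)^2$, instead of the first-order value $4/25$.

These results can be checked in three ways.

First, \eqref{KW1} was derived without using energy conservation, so it must satisfy \eqref{LI}. In units where $K=D'^2$ and $W=-\gamma D^2$, it gives
\begin{equation}
3DE_1=8Z'D'-6DD'^2-8\gamma DZ+\gamma D^3 .
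\end{equation}
Differentiating with the help of \eqref{Z} and $(aD')'=a\gamma D$, we find
\begin{equation}
\frac{3}{a^2}\,(a^2DE_1)'=2D'^3-\gamma D^2D'-\gamma\cH D(8Z-D^2).
\end{equation}
The right side equals $3(wD'+\cH DW_1)$, as required, for every $\Lambda$.

Second, the standard Einstein--de Sitter one-loop spectrum, computed from the third-order density kernel, behaves as $P^{\rm N}_\rho/P_{\rm lin}\to1-\frac{61}{315}k^2\Sigma$ at small $k$ \cite{BCGS,CHS}. Equation \eqref{alpha} then requires $c_s^2=9\cH^2\alpha=61y/70$. This agrees with \eqref{EdS}, which used only second-order kernels, and so confirms the tidal response \eqref{pi}.

Third, bulk flows must not affect the ratio of the spectra. Suppose that $\Sigma$ is dominated by modes with $q\ll k$, and let $n_{\rm eff}=d\ln\tilde P/d\ln k$. Expanding in $q/k$, and counting the two equivalent soft regions of $b_{22}$, we obtain
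\begin{equation}
\begin{aligned}
b_{13}&\to\Sigma\left[\gamma(1-4\nu_F)+F^2/3\right],\\
b_{22}&\to\Sigma\left[\gamma(1-4\nu_F+n_{\rm eff})-F^2/3\right].
\end{aligned}
\end{equation}
The kinetic terms cancel in the sum, as they should.

The same limit shows how large the correction is. It gives
\begin{equation}\label{diff}
P_\varepsilon-P_\rho\simeq-\frac{6\gamma}{k^2}\left[1+\frac{8\nu_F-2-n_{\rm eff}}{3}\,k^2\Sigma\right]P_\rho .
\end{equation}
In the opposite subhorizon limit $\cH\ll k\ll k_*$, the bracket is $1+\frac{37}{27}k^2\Sigma$ during matter domination. Formula \eqref{old} contains only the first term of either bracket. With the standard present-day value $\Sigma^{1/2}\approx10\,{\rm Mpc}/h$, the omitted term becomes comparable to it near $k\sim0.1\,h/{\rm Mpc}$. At higher $k$ it dominates the one-loop difference. The relative difference between the spectra is then a few times $10^{-5}$ and no longer falls off as $k^{-2}$.

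\section{Conclusion}

We have replaced the first-order relation between the spectra of the energy and mass densities with the exact identity \eqref{exact}. In this identity a memory integral over the stress takes the place of the ansatz for peculiar velocities. Its evaluation gives formula \eqref{main}, which is complete at relative order $v^2/c^2$ from superhorizon to nonlinear scales and requires only Newtonian input. The formula includes the kinetic and binding energies of small-scale structure, as well as the pressure and tidal stress that this structure exerts on horizon-scale modes. The first-order formula remains accurate for the ratio of the spectra, but it fails for their difference once $k^2\Sigma\gtrsim1$.

Formula \eqref{main} is an asymptotic expansion under assumptions (i)--(iii). Its remainder is estimated by power counting, not by a convergence theorem, and we have run no simulations. The explicit coefficients of Section 3 are one-loop values, which at low redshift should be replaced by the nonperturbative ones defined in Section 2. Radiation has been left out of the evaluation. At horizon scales its linear effect is larger than $\cT_1$, and it can be included through $s$, $\sigma$ and $\chi$ in \eqref{field}. Both spectra refer to the Poisson gauge, so a comparison with observed number counts also requires the usual light-cone terms.

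\end{document}
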